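\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\ddb}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diam}{\operatorname{diam}}

\title{An elementary proof of the collapsing of the K\"ahler-Ricci flow on Fano bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fu and Zhang that the K\"ahler-Ricci flow on certain Fano bundles has bounded diameter and converges subsequentially to the base in the Gromov-Hausdorff sense. The proof applies to every Fano fiber and every holomorphic fiber bundle. It rests on one Bochner formula, Dini's theorem and a length-area inequality on the disc.
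\end{abstract}

\maketitle

\section{Introduction}

Hamilton's Ricci flow \cite{H} preserves the K\"ahler condition, and Cao \cite{Cao} used it to recover the K\"ahler-Einstein metrics of Aubin and Yau \cite{A,Yau}. In the analytic minimal model program of Song and Tian \cite{ST1,ST2}, each finite time singularity of the K\"ahler-Ricci flow should carry out a step of Mori's program. In particular, a Mori fiber space should collapse onto its base. This article is about that collapse in the case of a fiber bundle.

Let $(X,\omega_0)$ be a compact K\"ahler manifold of dimension $n$, and let $\omega=\omega(t)$ solve
\begin{equation}\label{KRF}
\frac{\partial}{\partial t}\omega=-\Ric(\omega),\qquad \omega(0)=\omega_0 .
\end{equation}
By Tian-Zhang \cite{TZ}, the solution exists for as long as $[\omega_0]-2\pi t c_1(X)$ is a K\"ahler class. All manifolds in this article are connected.

\begin{definition}[Fano bundle]
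Let $X,Y$ be compact K\"ahler manifolds and $F$ a Fano manifold. A holomorphic map $\pi:X\to Y$ is a \emph{Fano bundle} with fiber $F$ if each point of $Y$ has an open neighborhood $U$ such that $\pi^{-1}(U)$ is biholomorphic to $U\times F$ over $U$. We write $X_y=\pi^{-1}(y)$.
\end{definition}

\begin{remark}
In \cite{FZ} the sets $U$ are required to be Zariski open, so the bundles considered there are included.
\end{remark}

We assume throughout that, for some $0<T<\infty$ and some K\"ahler metric $\omega_Y$ on $Y$,
\begin{equation}\label{class}
[\omega_0]-2\pi Tc_1(X)=[\pi^*\omega_Y].
\end{equation}
Put $\chi=\frac1T(\pi^*\omega_Y-\omega_0)$ and $\hat\omega_t=\omega_0+t\chi$, and choose a volume form $\Omega$ with $\ddb\log\Omega=\chi$. Then on $[0,T)$ we have $\omega(t)=\hat\omega_t+\ddb\varphi$, where
\begin{equation}\label{MA}
\dot\varphi=\log\frac{(\hat\omega_t+\ddb\varphi)^n}{\Omega},\qquad \varphi(0)=0 .
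\end{equation}
As $t\to T$ the potentials converge pointwise to a bounded function $\varphi_T$ (Lemma \ref{potential}), and we set $\omega_T=\pi^*\omega_Y+\ddb\varphi_T$. We prove the following two theorems.

\begin{theorem}\label{Thm1}
Let $\pi:X\to Y$ be a Fano bundle satisfying \eqref{class}. Then $\varphi_T$ is continuous, and for some $C>0$,
\[
C^{-1}\pi^*\omega_Y\le\omega_T\le C\pi^*\omega_Y .
\]
\end{theorem}

\begin{theorem}\label{Thm2}
Let $\pi:X\to Y$ be a Fano bundle satisfying \eqref{class}, with any Fano fiber $F$. Then
\begin{itemize}
\item[(1)] $\diam(X,\omega(t))\le C$ for all $t\in[0,T)$;
\item[(2)] there are times $t_i\to T$ and a distance function $d_Y$ on $Y$, uniformly equivalent to the distance of $\omega_Y$, such that $(X,\omega(t_i))\to(Y,d_Y)$ in the Gromov-Hausdorff sense.
\end{itemize}
\end{theorem}

These contain Theorems 1.1 and 1.2 of Fu-Zhang \cite{FZ}. In their Theorem 1.2 the fiber is $\mathbb P^m$ blown up at a point, or more generally the Fano manifold $M_{m,k}=\mathbb P(\mathcal O(-k)\oplus\mathcal O)$ over $\mathbb P^{m-1}$, $1\le k<m$.

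For projective bundles Theorem \ref{Thm2} is due to Song-Sz\'ekelyhidi-Weinkove \cite{SSW}, who use the positive bisectional curvature of the fiber. Fu and Zhang blow the fiber down to a positively curved manifold or orbifold, and control the flow near the exceptional divisor by the methods of Song-Weinkove \cite{SW1,SW2}. Shen \cite{Sh} treated the blow-up of $\mathbb P^m$ again with holomorphic vector fields. Recently Jian and Song proved the sharp bound $C\sqrt{T-t}$ for the ambient diameter of the fibers. They did so first for Zariski locally trivial projective Fano bundles \cite{JS2}, using the Li-Yau and Harnack estimates of Jian-Song-Tian \cite{JST}, and then for all finite time singularities \cite{JS3,JS4}, where they also obtain convergence without passing to a subsequence. Those results go well beyond Theorem \ref{Thm2}, and they depend on Type I bounds for the scalar curvature and on the entropy and heat kernel estimates of Perelman and Bamler.

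The proof below needs none of these tools, and all it uses about $F$ is that $-K_F$ is ample. The idea is as follows. An algebraic curve of fixed degree in a fiber has area $O(T-t)$. If $\omega(t)\le L^2\omega_0$, the length-area method shows that the fibers have diameter
\[
O\Big(L^{-1}+\sqrt{(T-t)\log L}\Big).
\]
Hence the very weak bound $\log L=o(1/(T-t))$ is enough to collapse them. The usual second order estimate gives $O(1/(T-t))$, and since $\varphi_T$ is continuous, Dini's theorem improves $O$ to $o$. This argument gives no rate of collapse, unlike \cite{SSW,FZ,Sh,JS2,JS4}.

What we contribute is this combination; the separate ingredients have earlier sources. Lemma \ref{potential} and Lemma \ref{three}(1) are standard, see \cite{TZ,ST1,SW1}, and the functions $v_0,v_T$ below are familiar from \cite{TZ,Z}. Lemma \ref{three}(2) is the horizontal estimate of \cite{FZ}, which goes back to Song \cite{So}. Our proof of it is a variant of the vector field arguments in \cite{Sh} and \cite[Proposition 2.1]{JS1}, with the bundle $\pi_*T_X$ in place of a Zariski trivialization. Lemma \ref{three}(3) is a form of the Aubin-Yau estimate; the same test function is combined with the Type I bound in \cite[Section 3]{JS4}. Finer regularity of $\varphi_T$ is a key point of \cite{JS2}. Short paths are found on curves of small area in \cite{SW1,SSW,FZ}, a related idea appears in \cite[Section 4]{JS4}, and Lemma \ref{lengtharea} is a classical extremal length computation \cite{Ah}. We include proofs of all the lemmas.

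We write $\Delta=\tr_\omega\ddb$ and $\Box=\partial_t-\Delta$. Lengths are measured with the Riemannian metric $\omega(\cdot,J\cdot)$. The letters $B,C$ denote positive constants that are independent of time and of the points considered, and may change from line to line.

Section 2 contains the maximum principle estimates and the proof of Theorem \ref{Thm1}. In Section 3 we show that the fibers shrink and prove Theorem \ref{Thm2}.

\section{\textbf{The Maximum Principle Estimates}}

Let $R$ be the scalar curvature of $\omega$. From \eqref{KRF} and \eqref{MA},
\begin{equation}\label{identities}
\ddot\varphi=-R=\Delta\dot\varphi+\tr_\omega\chi,\qquad \Delta\varphi=n-\tr_\omega\hat\omega_t .
\end{equation}

\begin{lemma}\label{potential}
We have $\ddot\varphi\le C$, $\dot\varphi\le C$ and $|\varphi|\le C$. In particular $\varphi(t)-Ct$ decreases in $t$, and $\varphi(t)$ converges pointwise to a bounded function $\varphi_T$.
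\end{lemma}

\begin{proof}
Since $\Box R=|\Ric|^2\ge0$, we have $R\ge-C$, that is, $\ddot\varphi\le C$. Integrating in time gives the other two upper bounds. At a spatial minimum of $\varphi$ we have $\omega\ge\hat\omega_t\ge(1-t/T)\omega_0$, so $\dot\varphi\ge n\log(1-t/T)-C$ there. The right side is integrable on $[0,T)$, so $\varphi\ge-C$ by the minimum principle.
\end{proof}

All our estimates for the metric come from the next lemma.

\begin{lemma}\label{bochner}
Let $E$ be a holomorphic vector bundle on $X$ with a fixed Hermitian metric, and let $\sigma$ be a holomorphic section of $T_X\otimes E$ or $T_X^*\otimes E$. Measure $\sigma$ with $\omega(t)$ on the first factor. Then
\[
|\sigma|^2\le Ce^{-Bt\dot\varphi}.
\]
If $E$ and its metric are pulled back from $Y$, then $|\sigma|^2\le C$.
\end{lemma}

\begin{proof}
Take $\tau=0$ for the first assertion and $\tau=T$ for the second, so that $\hat\omega_\tau$ is $\omega_0$ or $\pi^*\omega_Y$ respectively. By compactness of $X$ or of $Y$, the curvature $\Theta$ of $E$ lies between $\pm B\hat\omega_\tau\otimes\mathrm{Id}$ in the sense of Griffiths. So the Hermitian endomorphism $K=\tr_\omega\Theta$ of $E$ has operator norm at most $B\tr_\omega\hat\omega_\tau$.

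For a section of $T_X\otimes E$, the Bochner formula and \eqref{KRF} give
\[
\Delta|\sigma|^2=|\nabla\sigma|^2-\langle\Ric\sigma,\sigma\rangle-\langle K\sigma,\sigma\rangle,
\qquad
\partial_t|\sigma|^2=-\langle\Ric\sigma,\sigma\rangle,
\]
where $\Ric$ acts on the first factor and $K$ on the second. For $T_X^*\otimes E$ both Ricci terms change sign. In either case they cancel in $\Box|\sigma|^2$. Since $\big|\partial|\sigma|^2\big|\le|\nabla\sigma||\sigma|$, wherever $\sigma\neq0$ we get
\[
\Box\log|\sigma|^2\le B\tr_\omega\hat\omega_\tau .
\]
Now let $v_\tau=\varphi+(\tau-t)\dot\varphi+nt$. By \eqref{identities},
\[
\Box v_\tau=(\tau-t)\tr_\omega\chi+\tr_\omega\hat\omega_t=\tr_\omega\hat\omega_\tau .
\]
Thus $\Box(\log|\sigma|^2-Bv_\tau)\le0$ away from the zeros of $\sigma$, and the maximum principle gives $|\sigma|^2\le Ce^{Bv_\tau}$. Finally, $v_0\le C-t\dot\varphi$ and $v_T\le C$ by Lemma \ref{potential}.
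\end{proof}

Fix a finite cover of $Y$ by coordinate balls $U_a$, with a trivialization of $\pi$ over a neighborhood of each $\overline{U_a}$. We call the submanifolds $U_a\times\{f\}\subset X$, $f\in F$, \emph{horizontal slices}, and identify each of them with $U_a$.

\begin{lemma}\label{three}
For all $t\in[0,T)$,
\begin{itemize}
\item[(1)] $\omega(t)\ge C^{-1}\pi^*\omega_Y$;
\item[(2)] $\omega(t)|_H\le C\omega_Y$ on every horizontal slice $H$;
\item[(3)] $\tr_{\omega_0}\omega(t)\le Ce^{-Bt\dot\varphi}$.
\end{itemize}
\end{lemma}

\begin{proof}
We apply Lemma \ref{bochner} three times. For (1), take $E=\pi^*T_Y$ and $\sigma=d\pi$, so that $|\sigma|^2=\tr_\omega\pi^*\omega_Y$. For (3), take $E=T_X^*$ with the metric given by $\omega_0$, and $\sigma=\mathrm{Id}$, so that $|\sigma|^2=\tr_{\omega_0}\omega$.

For (2), let $\xi_1,\dots,\xi_N$ be a basis of $H^0(F,T_F)$, possibly empty. As $F$ is compact and connected, a holomorphic vector field on $U\times F$, where $U$ is open in a trivializing chart of $Y$, can be written uniquely as
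\[
\sum_i a_i(y)\frac{\partial}{\partial y^i}+\sum_j b_j(y)\xi_j
\]
with $a_i,b_j$ holomorphic on $U$. Hence $V=\pi_*T_X$ is a holomorphic vector bundle on $Y$, with local frames $\{\partial/\partial y^i,\xi_j\}$. Give it any Hermitian metric. Evaluation of vector fields is a holomorphic map $\sigma:\pi^*V\to T_X$, that is, a section of $T_X\otimes\pi^*V^*$, and so $|\sigma|\le C$. The sections $\partial/\partial y^i$ of $V$ have bounded norm on $U_a$, and $\sigma$ sends them to the coordinate vector fields of the horizontal slices. These vector fields therefore have bounded $\omega(t)$-length, which is (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
On a fiber, $\ddb\varphi(t)\ge-(1-t/T)\omega_0$. So the decreasing limit of $\varphi(t)-Ct$ is plurisubharmonic on each fiber, hence constant there, and $\varphi_T=\pi^*\psi$ for a bounded function $\psi$ on $Y$. On a horizontal slice $H\cong U_a$, Lemma \ref{three} gives
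\begin{equation}\label{slice}
C^{-1}\omega_Y\le\hat\omega_t|_H+\ddb(\varphi(t)|_H)\le C\omega_Y .
\end{equation}
Letting $t\to T$, we get $C^{-1}\omega_Y\le\omega_Y+\ddb\psi\le C\omega_Y$ as currents. Pulling back by $\pi$ gives the bounds on $\omega_T$.

By \eqref{slice} and Lemma \ref{potential}, the functions $\varphi(t)|_H$ and their Euclidean Laplacians are uniformly bounded. The interior gradient estimate for Poisson's equation \cite[Theorem 3.9]{GT} makes them uniformly Lipschitz on compact subsets of $U_a$. Their pointwise limit $\psi$ is therefore continuous, and so is $\varphi_T$.
\end{proof}

\section{\textbf{$F$ Is Any Fano Manifold}}

In this section we prove Theorem \ref{Thm2}.

\subsection{Key Estimates}
We need an upper bound for the metric, an upper bound for the area of discs in the fibers, and an inequality that turns the two into a bound for distances.

\begin{lemma}\label{growth}
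There is a function $L(t)\ge2$ such that $\omega(t)\le L(t)^2\omega_0$ and
\[
L(t)\to\infty,\qquad (T-t)\log L(t)\to0\qquad\text{as }t\to T .
\]
\end{lemma}

\begin{proof}
The functions $\varphi(t)-Ct$ decrease to $\varphi_T-CT$, which is continuous by Theorem \ref{Thm1}. By Dini's theorem, $\|\varphi(t)-\varphi_T\|_{L^\infty}\to0$. Since $\ddot\varphi\le C$, Taylor's formula gives
\[
\varphi_T\le\varphi(t)+(T-t)\dot\varphi(t)+C(T-t)^2 .
\]
This is a lower bound for $\dot\varphi$. Inserting it in Lemma \ref{three}(3), we find
\[
(T-t)\log\tr_{\omega_0}\omega(t)\le C\|\varphi(t)-\varphi_T\|_{L^\infty}+C(T-t)\longrightarrow0 .
\]
So we may take $L(t)=2+(T-t)^{-1}+\sup_X(\tr_{\omega_0}\omega(t))^{1/2}$.
\end{proof}

Let $r=\dim F$. Using the fixed trivializations, we identify $X_y$ with $F$ for $y\in U_a$.

\begin{lemma}\label{area}
Each point of $F$ is the center of a coordinate ball $W=\{z\in\mathbb C^r:|z|<3\}\subset F$ such that, for every $a$, every $y\in U_a$ and every affine complex line $\ell\subset\mathbb C^r$,
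\[
\int_{\{y\}\times(\ell\cap W)}\omega(t)\le C(T-t).
\]
\end{lemma}

\begin{proof}
Embed $F$ in a projective space by the sections of $-qK_F$, for some $q>0$. A generic linear projection $p:F\to\mathbb P^r$ is finite and is a local biholomorphism at the given point. After translation and scaling, affine coordinates on $\mathbb P^r$ pull back to coordinates on a ball $W$ as in the statement. Then $\ell\cap W$ lies in the compact curve $p^{-1}(\overline\ell)$, which is a complete intersection of $r-1$ divisors in $|-qK_F|$. Since $X_y$ has trivial normal bundle, \eqref{class} gives $[\omega(t)|_{X_y}]=2\pi(T-t)c_1(F)$. So the area of this curve, counted with multiplicities, is $2\pi(T-t)q^{r-1}c_1(F)^r$.
\end{proof}

\begin{lemma}\label{lengtharea}
Let $\lambda$ be a continuous function on the closed unit disc $D\subset\mathbb C$ with $0\le\lambda\le\Lambda$, where $\Lambda>1$, and with $\int_D\lambda^2\le A$. Then $-1$ and $1$ are joined in $D$ by a path whose length for $\lambda|d\zeta|$ is at most
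\[
4\Lambda^{-1}+\sqrt{2A\log\Lambda}.
\]
\end{lemma}

\begin{proof}
The map $\zeta=(w-1)/(w+1)$ takes the right half plane onto the open disc, and takes each ray $w=se^{i\theta}$, $0<s<\infty$, to a path from $-1$ to $1$. Write $\lambda|d\zeta|=\mu|dw|$. Then
\[
\mu\le\frac{2\Lambda}{|w+1|^2}\le\frac{2\Lambda}{1+s^2},
\qquad
\int_{-1}^{1}\int_0^\infty\mu^2s\,ds\,d\theta\le A .
\]
Choose $\theta\in[-1,1]$ with $\int_0^\infty\mu^2s\,ds\le A/2$. On this ray, the two ends $s<\Lambda^{-2}$ and $s>\Lambda^2$ each have length at most $2/\Lambda$. By the Cauchy-Schwarz inequality, the rest has length at most
\[
\Big(\int_0^\infty\mu^2s\,ds\Big)^{1/2}\Big(\int_{\Lambda^{-2}}^{\Lambda^2}\frac{ds}{s}\Big)^{1/2}\le\sqrt{2A\log\Lambda}.\qedhere
\]
\end{proof}

\subsection{The fibers shrink to points}
Let $\varepsilon(t)=\sup_{y\in Y}\diam(X_y,\omega(t)|_{X_y})$, where the diameters are intrinsic.

\begin{lemma}\label{fiber}
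We have $\varepsilon(t)\to0$ as $t\to T$. In particular, $\varepsilon$ is bounded on $[0,T)$.
\end{lemma}

\begin{proof}
Choose finitely many balls $W$ from Lemma \ref{area} whose smaller balls $W'=\{|z|<1\}$ cover $F$. Let $y\in U_a$, and let $z_0\ne z_1$ lie in one $W'$. The holomorphic disc
\[
\gamma:D\to X_y,\qquad \gamma(\zeta)=\Big(y,\ \frac{z_0+z_1}{2}+\zeta\,\frac{z_1-z_0}{2}\Big),
\]
is embedded in $\{|z|\le2\}$, lies on an affine line, and sends $-1,1$ to $z_0,z_1$. Its derivative is uniformly bounded with respect to $\omega_0$. So the length element $\lambda|d\zeta|$ induced by $\omega(t)$ satisfies $\lambda\le CL(t)$ by Lemma \ref{growth}, and $\int_D\lambda^2\le C(T-t)$ by Lemma \ref{area}. Lemma \ref{lengtharea} now bounds the distance in $X_y$ from $z_0$ to $z_1$. As $F$ is connected, any two of its points are linked by a chain of the balls $W'$ in which no ball is repeated. Hence
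\[
\varepsilon(t)\le C\Big(L(t)^{-1}+\sqrt{(T-t)\log L(t)}\Big),
\]
and this tends to zero by Lemma \ref{growth}. The last assertion follows because the flow is smooth on compact subintervals of $[0,T)$.
\end{proof}

\subsection{Convergence to the base}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Let $d_t$ be the distance of $\omega(t)$ on $X$ and $\rho$ the distance of $\omega_Y$ on $Y$. Define a distance $\rho_t$ on $Y$ by letting $\rho_t(y,y')$ be the Hausdorff distance between $X_y$ and $X_{y'}$ in $(X,d_t)$. Each fiber has $d_t$-diameter at most $\varepsilon(t)$, so
\begin{equation}\label{distortion}
|d_t(x,x')-\rho_t(\pi(x),\pi(x'))|\le\varepsilon(t)\qquad\text{for all }x,x'\in X .
\end{equation}
We claim that
\begin{equation}\label{bilip}
C^{-1}\rho\le\rho_t\le C\rho .
\end{equation}
The lower bound follows from Lemma \ref{three}(1). For the upper bound, cut a minimizing geodesic from $y$ to $y'$ into arcs, each contained in some $U_a$. Starting from any $x\in X_y$, lift the arcs one after another along horizontal slices. This gives a path from $x$ to $X_{y'}$, whose length is at most $C\rho(y,y')$ by Lemma \ref{three}(2). The same holds with $y$ and $y'$ exchanged, which proves \eqref{bilip}.

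Part (1) follows from \eqref{distortion}, \eqref{bilip} and Lemma \ref{fiber}.

By \eqref{bilip} and the triangle inequality, the functions $\rho_t$ are uniformly bounded and uniformly Lipschitz on $Y\times Y$. By the Arzel\`a-Ascoli theorem, there are $t_i\to T$ such that $\rho_{t_i}$ converges uniformly to a function $d_Y$. This limit is symmetric, obeys the triangle inequality and satisfies $C^{-1}\rho\le d_Y\le C\rho$. So it is a distance uniformly equivalent to $\rho$. By \eqref{distortion} and Lemma \ref{fiber}, the surjection $\pi:(X,d_{t_i})\to(Y,d_Y)$ changes distances by at most
\[
\varepsilon(t_i)+\sup_{Y\times Y}|\rho_{t_i}-d_Y|\longrightarrow0 .
\]
This proves part (2).
\end{proof}

\end{document}
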